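\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Rls}{{\mathbb R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of a pinching estimate]
{A short proof of the pinching estimate for concave and inverse-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E10; Secondary 35K55, 35B50.}

\begin{abstract}
A short proof is given of Andrews' second derivative pinching estimate for concave
and inverse-concave operators. The gradient terms are written as a convex combination
of two expressions, each with an elementary lower bound, and the two bounds are
compared by the Cauchy--Schwarz inequality. Repeated eigenvalues need no separate
treatment. The contraction of convex hypersurfaces to round points under the
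corresponding flows is recovered as an application.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main result of B.~Andrews'
paper \cite{A2}. That result is a pointwise inequality for the gradient terms in the
evolution of a Hessian or a second fundamental form. It is restated below as Theorem
\ref{thm:main}, and proved in Sections \ref{sec:deriv} and \ref{sec:proof}. No result
of \cite{A2} is assumed.

\subsection{Second derivative estimates}

Let $f$ be a smooth symmetric function on the positive cone
$\Gamma_+=\{x\in\Rls^n:\ x_i>0\text{ for all }i\}$, $n\geq2$, with partial derivatives
$\dot f^i$. We call $f$ \emph{monotone} if every $\dot f^i$ is non-negative, and
\emph{inverse-concave} if
\[
f^*(x_1,\dots,x_n)=-f(x_1^{-1},\dots,x_n^{-1})
\]
is concave. For a positive definite symmetric matrix $A$ with eigenvalues $\lambda(A)$,
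put $F(A)=f(\lambda(A))$. This is a smooth function of $A$ \cite{Gl}. Its first
derivatives are written $\dot F^{kl}$, and its second derivative is regarded as a
bilinear form $\ddot F$ on symmetric matrices.

The model equation is
\begin{equation}\label{eq:pde}
\frac{\partial u}{\partial t}=F(D^2u).
\end{equation}
Two differentiations give
\begin{equation}\label{eq:hess}
\frac{\partial}{\partial t}u_{ij}=\dot F^{kl}D_kD_lu_{ij}+\ddot F(D^2u_i,D^2u_j).
\end{equation}
When $f$ is concave, the last term works against any lower bound on $D^2u$. Andrews
showed that the inequality $D^2u\geq\varepsilon\Delta u\,I$ is nevertheless preserved
if $f$ is also inverse-concave. He refined Hamilton's maximum principle for tensors
\cite{Ha} to extract an additional good term from the diffusion, and then proved that
this term is large enough. The second step is the difficult one, and is the subject
of this note.

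\subsection{Evolving hypersurfaces}

Huisken \cite{Hu} proved that mean curvature flow shrinks convex hypersurfaces to round
points. Chow obtained the same conclusion for the $n$th root of the Gauss curvature
\cite{Ch1} and, under a condition on the initial curvature, for the square root of the
scalar curvature \cite{Ch2}. Andrews \cite{A1} treated general speeds of degree one
which are convex, or are concave and either vanish on $\partial\Gamma_+$ or are applied
to sufficiently pinched initial data. For surfaces he removed the concavity
assumptions \cite{A3}. The remaining case of \cite[Theorem 1.1]{A2}, and the only one
which depends on the pinching estimate, is the following.

\begin{theorem}[Andrews]\label{thm:contraction}
Suppose that $f$ is smooth, symmetric, homogeneous of degree one, concave and
inverse-concave on $\Gamma_+$, with $\dot f^i>0$ for all $i$. Let
$x_0:M^n\to\Rls^{n+1}$ be a smooth strictly convex embedding of a closed connected
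manifold. Then the flow
\begin{equation}\label{eq:flow}
\frac{\partial x}{\partial t}=-f(\kappa_1,\dots,\kappa_n)\,\nu,\qquad x(\cdot,0)=x_0,
\end{equation}
where $\kappa_1\leq\dots\leq\kappa_n$ are the principal curvatures and $\nu$ is the
outer unit normal, has a unique maximal solution, defined on a finite interval
$[0,t_*)$. As $t\to t_*$ the solution shrinks to a point $z$, and
$(x(\cdot,t)-z)/\sqrt{t_*-t}$ converges smoothly to an embedding of the sphere of
radius $\sqrt{2f(1,\dots,1)}$ about the origin.
\end{theorem}

In Section \ref{sec:flow} this is deduced from Theorem \ref{thm:main} and the earlier
convergence theorem of \cite{A1}.

\section{The pinching estimate}

For a totally symmetric $3$-tensor $T$, let $T_a$ be the symmetric matrix with entries
$T_{akl}$. In the model problem $T=D^3u$ and $A=D^2u$.

\begin{theorem}[{Andrews \cite[Theorem 4.1]{A2}}]\label{thm:main}
Suppose that $f$ is smooth, symmetric, monotone, concave and inverse-concave on
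$\Gamma_+$. Let $A$ be positive definite and symmetric, with least eigenvalue
$\lambda_1=\varepsilon\Tr A$ and corresponding eigenvector $v$. Given a totally
symmetric $3$-tensor $T$ and a real $n\times n$ matrix $\Gamma$, define
\begin{align*}
N&=v^iv^j\ddot F(T_i,T_j)-\varepsilon|v|^2\sum_a\ddot F(T_a,T_a),\\
G(\Gamma)&=2\dot F^{kl}\Big(2\Gamma_k^p\big(T_{lpi}v^i-\varepsilon v_p\Tr T_l\big)
-\Gamma_k^p\Gamma_l^r\big(A_{pr}-\lambda_1\delta_{pr}\big)\Big),
\end{align*}
where repeated indices are summed and the derivatives of $F$ are taken at $A$. Then
\[
N+\sup_\Gamma G(\Gamma)\geq0.
\]
\end{theorem}

No homogeneity is required. The statement in \cite{A2} has the additional hypothesis
$T_{ijk}v^iv^j=\varepsilon\Tr T_k$ for all $k$, which we will not need to impose.

Andrews' proof first perturbs $A$ to make its eigenvalues distinct, and uses the full
formula for $\ddot F$ in terms of eigenvalues. It then evaluates the supremum,
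eliminates the components $T_{k11}$, and splits the resulting quadratic form into four
families of blocks. The hardest block is handled by showing that an auxiliary function
of $n-1$ variables is inverse-concave. Later applications, such as \cite{Ge} and, for
non-homogeneous speeds, \cite[Section 2.1]{LWZ}, quote this theorem, and I know of no
other proof of it.

The argument below has none of these steps. The supremum is bounded below using one
matrix $\Gamma$, chosen so that no difference of eigenvalues appears in a denominator.
The resulting bound is used twice, in \eqref{eq:first} and \eqref{eq:second}, and a
convex combination of these two inequalities reduces the theorem to the
Cauchy--Schwarz inequality.

Inequality \eqref{eq:first} has close precedents. Andrews and Langford prove a version
with $T(v,v,v)=0$ in the `boundary case' of \cite[Section 2]{AL}, and there is a
similar computation in Wei \cite[Lemma 3.1]{W}. Both work with distinct eigenvalues,
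and both compare curvature with a homogeneous speed instead of with the trace. For such
speeds, the non-collapsing estimates of \cite{AL} give another route to Theorem
\ref{thm:contraction}, though not to Theorem \ref{thm:main}. The contribution here is
the choice of $\Gamma$ and the pairing of \eqref{eq:first} with \eqref{eq:second}.

\section{Differentiating functions of eigenvalues}\label{sec:deriv}

Let $f$ be as in Theorem \ref{thm:main}, and fix $A=\diag(\lambda_1,\dots,\lambda_n)$
with $0<\lambda_1\leq\dots\leq\lambda_n$. For a symmetric matrix $X$ write
\[
q(X)=-\ddot F(X,X),
\]
and let $X^\circ$ be obtained from $X$ by replacing $X_{1p}$ and $X_{p1}$ by zero for
all $p>1$. In this section and the next, all sums are written explicitly.

The facts in the following lemma are known (compare \cite{D} and
\cite[Lemma 3.4 and Theorem 5.1]{A2}). We include proofs, which hold whatever the
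multiplicities of the eigenvalues.

\begin{lemma}\label{lem}
At $A$ we have $\dot F=\diag(\dot f^1,\dots,\dot f^n)$, and for every symmetric $X$,
\begin{equation}\label{eq:bounds}
0\leq q(X)\leq2\sum_{k,p}\frac{\dot f^k}{\lambda_p}X_{kp}^2.
\end{equation}
Moreover, there are numbers $c_2,\dots,c_n\geq0$, independent of $X$, such that
\begin{equation}\label{eq:split}
q(X)=q(X^\circ)+2\sum_{p>1}c_pX_{1p}^2,\qquad
(\lambda_p-\lambda_1)c_p=\dot f^1-\dot f^p.
\end{equation}
\end{lemma}

\begin{proof}
Conjugation by the reflection $e_i\mapsto-e_i$ preserves $F$ and fixes $A$, so it
preserves $\dot F$ and $q$. Hence $\dot F$ is diagonal, and its entries are $\dot f^k$
because $F(\diag x)=f(x)$.

The concavity of $F$ is Davis' theorem \cite{D}, and the usual argument is as follows.
If $B$ is positive definite and $R$ is orthogonal, the diagonal of $R^tBR$ is the image
of $\lambda(B)$ under a doubly stochastic matrix. Such a matrix is a convex combination
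of permutation matrices \cite{B}. Since $f$ is symmetric and concave, it follows that
\[
F(B)=\min_{R\in O(n)}f\big((R^tBR)_{11},\dots,(R^tBR)_{nn}\big),
\]
the minimum being attained when $R$ diagonalises $B$. Thus $F$ is concave, and
$q\geq0$. The same argument for $f^*$ shows that $B\mapsto F(B^{-1})$ is convex. So
\[
F\big((A^{-1}-sA^{-1}XA^{-1})^{-1}\big)=F\big(A+sX+s^2XA^{-1}X+O(s^3)\big)
\]
has non-negative second derivative at $s=0$, which is the upper bound in
\eqref{eq:bounds}.

For $p>1$, a product $X_{1p}X_{kl}$ is unchanged by the reflections in both $e_1$ and
$e_p$ only if $\{k,l\}=\{1,p\}$. This gives the first identity in \eqref{eq:split},
with $2c_p=q(E_p)\geq0$, where $E_p=e_1e_p^t+e_pe_1^t$. If $\lambda_p=\lambda_1$, the
second identity holds by the symmetry of $f$. If $d=\lambda_p-\lambda_1>0$, then adding
$sE_p$ to $A$ changes $\lambda_1$ and $\lambda_p$ by $-s^2/d+O(s^4)$ and
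$s^2/d+O(s^4)$ respectively, and fixes the other eigenvalues. The coefficient of $s^2$
in $F(A+sE_p)$ is therefore $-c_p=(\dot f^p-\dot f^1)/d$.
\end{proof}

\section{Proof of the estimate}\label{sec:proof}

Scaling $v$ and $\Gamma$ by a common factor multiplies $N+G(\Gamma)$ by its square. We
may therefore take $v=e_1$, with $A$ as in Section \ref{sec:deriv}. Put $X=T_1$ and
$G=\sup_\Gamma G(\Gamma)$. Then
\begin{align*}
N&=-(1-\varepsilon)q(X)+\varepsilon\sum_{p>1}q(T_p),\\
G(\Gamma)&=2\sum_{k,p}\dot f^k\Big(2\Gamma_k^p\big(X_{kp}-\varepsilon\delta_{1p}\Tr T_k\big)
-(\lambda_p-\lambda_1)(\Gamma_k^p)^2\Big).
\end{align*}
If $\dot f^1=0$, then every $\dot f^k$ vanishes by \eqref{eq:split} and monotonicity.
In that case $q=0$ by \eqref{eq:bounds}, and $N=G=0$. So assume $\dot f^1>0$. We may
also assume $X_{11}=\varepsilon\Tr X$, since otherwise varying $\Gamma_1^1$ gives
$G=+\infty$.

Choose $\Gamma_k^1=0$ for all $k$, and
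\[
\Gamma_1^p=\frac{c_p}{\dot f^1}X_{1p},\qquad
\Gamma_k^p=\frac{1}{\lambda_p}X_{kp}\qquad\text{for }k,p>1.
\]
By \eqref{eq:split}, each entry with $p>1$ has the form $aX_{kp}$ with $a\geq0$ and
$(\lambda_p-\lambda_1)a\leq1$, so it contributes at least $2\dot f^kaX_{kp}^2$ to
$G(\Gamma)$. Hence
\begin{equation}\label{eq:gain}
G\geq2\sum_{p>1}c_pX_{1p}^2+2\sum_{k,p>1}\frac{\dot f^k}{\lambda_p}X_{kp}^2.
\end{equation}

Now split $q(X)$ by \eqref{eq:split}, and apply the upper bound in \eqref{eq:bounds}
to $X^\circ$. Every resulting term except the one in $X_{11}^2$ appears on the right
of \eqref{eq:gain}, so
\begin{equation}\label{eq:first}
G-q(X)\geq-2\dot f^1\frac{X_{11}^2}{\lambda_1}.
\end{equation}
Next, the symmetry of $T$ gives $(T_p)_{1p}=X_{pp}$. Hence $q(T_p)\geq2c_pX_{pp}^2$ for
$p>1$, by \eqref{eq:split} and the non-negativity of $q$. Also
$\lambda_pc_p\geq\dot f^1-\dot f^p$. Keeping only the terms with $k=p$ in the last sum
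of \eqref{eq:gain}, we find
\begin{equation}\label{eq:second}
G+\sum_{p>1}q(T_p)\geq2\sum_{p>1}\Big(\frac{\dot f^p}{\lambda_p}+c_p\Big)X_{pp}^2
\geq2\dot f^1\sum_{p>1}\frac{X_{pp}^2}{\lambda_p}.
\end{equation}

Add $1-\varepsilon$ times \eqref{eq:first} to $\varepsilon$ times \eqref{eq:second}.
Since $X_{11}=\varepsilon\Tr X$ and $\lambda_1=\varepsilon\Tr A$, the result is
\[
N+G\geq2\dot f^1\bigg(\varepsilon\sum_{p=1}^n\frac{X_{pp}^2}{\lambda_p}
-\frac{X_{11}^2}{\lambda_1}\bigg)
=2\varepsilon\dot f^1\bigg(\sum_{p=1}^n\frac{X_{pp}^2}{\lambda_p}
-\frac{\big(\sum_pX_{pp}\big)^2}{\sum_p\lambda_p}\bigg).
\]
The right-hand side is non-negative by the Cauchy--Schwarz inequality. This proves
Theorem \ref{thm:main}.\qed

\section{Application to evolving hypersurfaces}\label{sec:flow}

We first deduce the preservation of pinching, for the model equation and for the flow
together. The method is that of \cite[Theorem 3.2]{A2}, written out directly. Let $g$
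be the induced metric, $h$ the second fundamental form, $H$ the mean curvature, and
$L=\dot F^{kl}\nabla_k\nabla_l$. For $f$ homogeneous of degree one, solutions of
\eqref{eq:flow} satisfy the standard equations \cite[Section 3]{A1}
\begin{equation}\label{eq:evol}
\begin{aligned}
\partial_tg_{ij}&=-2Fh_{ij},\\
(\partial_t-L)h_{ij}&=\ddot F(\nabla_ih,\nabla_jh)
+\dot F^{kl}h_{kp}h^p_l\,h_{ij}-2Fh_i^kh_{kj}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:pinch}
Let $f$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $\Omega\subset\Rls^n$ is a bounded domain and $u$ is a smooth solution of
\eqref{eq:pde} on $\overline\Omega\times[0,\tau]$ with $D^2u>0$, then
$\lambda_1(D^2u)/\Delta u$ attains its minimum on the parabolic boundary.
\item If $f$ is homogeneous of degree one, then $\min_M\kappa_1/H$ is non-decreasing
along any smooth, closed, strictly convex solution of \eqref{eq:flow}.
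\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), let $g$ be the Euclidean metric, $h=D^2u$ and $H=\Delta u$. In both cases
$T=\nabla h$ is totally symmetric (in case (2) by the Codazzi identity). Let $m>0$ be
the minimum of the ratio on the parabolic boundary, which in case (2) is
$M\times\{0\}$. For $\delta>0$ put
\[
\varepsilon(t)=me^{-\delta(1+t)},\qquad S=h-\varepsilon Hg.
\]
By \eqref{eq:hess} or \eqref{eq:evol}, in an orthonormal frame,
\[
(\partial_t-L)S_{ij}=\ddot F(T_i,T_j)-\varepsilon g_{ij}\sum_a\ddot F(T_a,T_a)
+\delta\varepsilon Hg_{ij}+B_i^kS_{kj},
\]
where $B=0$ in case (1), and $B_i^k=\dot F^{pr}h_{ps}h^s_r\,\delta_i^k-2Fh_i^k$ in case
(2).

The tensor $S$ is positive definite on the parabolic boundary. Suppose it first
acquires a unit null vector $v$ at an interior point $y$ and a time $t_0>0$. There $v$
is an eigenvector for the least eigenvalue of $h$, and that eigenvalue is
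$\varepsilon H$. Given any $\Gamma$, extend $v$ to a time-independent local vector
field $V$ with $\nabla_kV^p=-\Gamma_k^p$ at $(y,t_0)$. The function $Z=S(V,V)$ is
non-negative for $t\leq t_0$ and vanishes at $(y,t_0)$. Since $Sv=0$, the terms
involving $B$ or $\nabla^2V$ drop out at that point, and
\begin{align*}
0\geq(\partial_t-L)Z
&=N+\delta\varepsilon H
+2\dot F^{kl}\big(2\Gamma_k^pv^i\nabla_lS_{pi}-\Gamma_k^p\Gamma_l^rS_{pr}\big)\\
&=N+\delta\varepsilon H+G(\Gamma).
\end{align*}
Taking the supremum over $\Gamma$ contradicts Theorem \ref{thm:main}. So $S$ stays
positive definite, and letting $\delta\to0$ gives $h\geq mHg$. In case (2) the argument
may be started at any time, which gives the monotonicity.
\end{proof}

To obtain convergence we use the following result of \cite{A1}: \emph{the conclusion
of Theorem \ref{thm:contraction} holds if the hypothesis of inverse-concavity is
replaced by the hypothesis that $f$ tends to zero on $\partial\Gamma_+$.} A routine
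cut-off reduces our case to this one.

\begin{proof}[Proof of Theorem \ref{thm:contraction}]
Let $m$ be the initial minimum of $\kappa_1/H$, and let
\[
\Lambda=\Big\{y\in\Gamma_+:\ \min_iy_i\geq\frac m2\sum_iy_i\Big\}.
\]
Euler's relation gives $f>0$. By homogeneity and compactness there is $C>0$ such that
$\gamma(y)=C(y_1\cdots y_n)^{1/n}$ satisfies $\gamma\geq2f$ on $\Lambda$. Take a smooth,
concave, non-decreasing function $\varphi$ on $[0,\infty)$ with $\varphi(s)=s$ near $0$
and $\varphi(s)=1$ for $s\geq2$, and set
\[
\tilde f=f\,\varphi(\gamma/f).
\]
The function $(a,b)\mapsto a\varphi(b/a)$ is concave for $a,b>0$. Its partial
derivatives $\varphi-s\varphi'$ and $\varphi'$, where $s=b/a$, are non-negative and
never both zero. Hence $\tilde f$ is smooth, symmetric, homogeneous of degree one and
concave, with positive partial derivatives. It equals $f$ on $\Lambda$, and it tends to
zero on $\partial\Gamma_+$ because $0<\tilde f\leq\gamma$.

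The result quoted from \cite{A1} thus applies to the flow from $x_0$ with speed
$\tilde f$. As long as its curvatures lie in $\Lambda$, this flow solves
\eqref{eq:flow}, and so satisfies $\kappa_1\geq mH$ by Theorem \ref{thm:pinch}. Its
curvatures therefore never reach the boundary of $\Lambda$, and it solves
\eqref{eq:flow} until it shrinks to a point. Conversely, Theorem \ref{thm:pinch} shows
that every solution of \eqref{eq:flow} has curvatures in $\Lambda$. It therefore moves
with speed $\tilde f$, which gives uniqueness. Finally $(1,\dots,1)\in\Lambda$, so the
limiting sphere has the stated radius.
\end{proof}

\end{document}
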